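\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Isometries of combinatorial spaces]{A complete classification of the isometries of combinatorial Banach spaces\\ and their $p$-convexifications}
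\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isometries between $p$-convexified combinatorial Banach spaces, and between their duals, for arbitrary hereditary families, every $1\leqslant p<\infty$ and both scalar fields. Isometries other than signed permutations occur in two cases. For $p=2$, they come from unitary operators on classes of points lying in the same maximal sets. For $p=1$ and real scalars, they come from the isometry between $\ell_1(2)$ and $\ell_\infty(2)$ and from Weyl groups of types $D$ and $E_7$. The isometric classification of all these spaces follows.
\end{abstract}

\maketitle

\section{Introduction}
All isometries in this paper are linear and onto, and the scalar field $\K$ is $\R$ or $\mathbb C$. Let $\Gamma$ be a non-empty set of any cardinality, and let $(e_i)_{i\in\Gamma}$ be the canonical basis of the space $c_{00}(\Gamma)$ of finitely supported functions. A family $\F$ of finite subsets of $\Gamma$ is \emph{combinatorial} if it covers $\Gamma$ and is closed under taking subsets. For $1\leqslant p<\infty$, the space $X_{\F,p}$ is the completion of $c_{00}(\Gamma)$ under
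\[ \Vert x\Vert_{\F,p}:=\sup_{F\in\F}\Bigl(\sum_{i\in F}\vert x(i)\vert^p\Bigr)^{1/p},\]
and $X_\F:=X_{\F,1}$ is the \emph{combinatorial Banach space} of $\F$.

We write $\overline\F$ for the family of sets all of whose finite subsets are in $\F$, and call $\F$ \emph{compact} if $\overline\F=\F$. Let $\M_\F$ be the set of maximal elements of $\overline\F$. By Zorn's lemma, each member of $\overline\F$ is contained in one of these \emph{maximal sets}.

\medskip
Throughout, $\F$ and $\Gc$ are combinatorial families on sets $\Gamma$ and $\Delta$. A \emph{signed permutation} is an operator of the form $e_i\mapsto\theta_ie_{\pi(i)}$, where $\pi:\Gamma\to\Delta$ is a bijection and $\vert\theta_i\vert=1$. It is denoted by $T_\pi$ when all $\theta_i$ equal $1$, and it is \emph{compatible} if $\pi(\F)=\Gc$. We write $\F\simeq\Gc$ if such a $\pi$ exists. A finite set $F$ is in $\F$ exactly when $\Vert\one_F\Vert_{\F,p}^p=\vert F\vert$, so a signed permutation is an isometry $X_{\F,p}\to X_{\Gc,p}$ if and only if it is compatible. The problem is to find the other isometries. For $\Gamma=\Delta=\N$, the following is known.

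\begin{itemize}
\item[(i)] For $p=1$ there are no others if the families are compact and spreading (\cite{BFT}, after \cite{ABC}), or if they are compact and each singleton is a limit of maximal sets (\cite{BP}, where uncountable index sets are also allowed).
\item[(ii)] For $p\notin\{1,2\}$ there are no others, for the spaces or for their duals. The same holds for $p=1$ and $\K=\mathbb C$, with compactness assumed in the case of the duals. (Fakhoury \cite{F})
\item[(iii)] For $p=2$ and a generalized Schreier family, all isometries are diagonal (\cite{F}, \cite{F2}). Brech and Tcaciuc, in work reported in \cite[Section 4]{F}, characterized the families for which all isometries of $X_{\F,2}$ are signed permutations.
\item[(iv)] For $p=1$ and $\K=\R$, other isometries can exist even if $\F$ is compact. (Brech and Tcaciuc, see \cite{F})
\end{itemize}

We describe the isometries in all cases, with no assumption on the families. The answer depends on five small configurations.

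Say that a finite set $S\subset\Gamma$ \emph{obeys} a list of exchanges $S'\leftrightarrow S''$ between subsets of $S$ if, whenever $A\in\M_\F$ meets $S$, the trace $A\cap S$ is one side of an exchange, and replacing it in $A$ by the other side gives again a member of $\M_\F$. A set is \emph{special} if, for some labelling of its points, it obeys one of the lists below. Here $ab$ stands for $\{a,b\}$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\hfil S&\hfil\text{exchanges}&\hfil u&\hfil u^*\\ \hline
\text{\emph{twin pair} }\{a,b\}&ab\leftrightarrow ab&(\frac12,\frac12)&(1,1)\\
\text{\emph{rival pair} }\{a,b\}&a\leftrightarrow b&(1,1)&(\frac12,\frac12)\\
\text{\emph{triad} }\{a,b,c\}&ab\leftrightarrow c&(\frac12,\frac12,1)&(\frac12,\frac12,\frac12)\\
\text{\emph{triad} }\{a,b,c\}&ac\leftrightarrow bc&(\frac12,\frac12,\frac12)&(\frac12,\frac12,1)\\
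\text{\emph{tetrad} }\{a,b,c,d\}&ab\leftrightarrow cd,\ ac\leftrightarrow bd,\ ad\leftrightarrow bc&(\frac12,\frac12,\frac12,\frac12)&(\frac12,\frac12,\frac12,\frac12)
\end{array}
\end{equation}
Thus two points are twins when they lie in the same maximal sets. The corresponding equivalence classes are the \emph{twin classes}. The \emph{blocks} of $\F$ are the pieces of the finest partition of $\Gamma$ that splits no special set.

The last two columns of (\ref{table}) define a vector $u$ and a functional $u^*$ supported on $S$. Let $R_\F$ consist of the $e_i$ (with functionals $e_i^*$), of these vectors $u$, and of all vectors obtained from them by changing the signs of some coordinates (with the same changes in $u^*$). For $u\in R_\F$, put $s_ux:=x-2u^*(x)u$. Let $W_\F$ be the group of linear bijections of the real space $c_{00}(\Gamma)$ that agree on each finite set of vectors with some finite product of the maps $s_u$.

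Finally, we need a normal form. Call a pair \emph{reducible} if it is a twin or rival pair contained in a triad or a tetrad, or if it is a rival pair and a block. The family is \emph{reduced} if it has no reducible pair. We will see that the reducible pairs are pairwise disjoint. Modify the maximal sets $A$ as follows, in all possible ways: from each reducible twin pair contained in $A$ delete one point, and for each reducible rival pair meeting $A$ add the missing point. The finite subsets of the resulting sets form a family $\F^\natural$. Order each reducible pair $\{a,b\}$, and put
\[ H_\F e_a:=\kappa(e_a+e_b),\qquad H_\F e_b:=\kappa(e_a-e_b),\]
with $\kappa=1/2$ for twins and $\kappa=1$ for rivals. Put $H_\F e_i:=e_i$ for all other $i$.

\begin{theorem}\label{main}
Let $\F$ and $\Gc$ be combinatorial families, and let $1\leqslant p<\infty$.
\begin{enumerate}
\item[\rm (1)] The isometries $X_{\Gc,p}^*\to X_{\F,p}^*$ are the adjoints of the isometries $X_{\F,p}\to X_{\Gc,p}$.
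\item[\rm (2)] If $p\notin\{1,2\}$, or if $p=1$ and $\K=\mathbb C$, the isometries $X_{\F,p}\to X_{\Gc,p}$ are the compatible signed permutations.
\item[\rm (3)] The isometries $X_{\F,2}\to X_{\Gc,2}$ are the operators $T_\pi\circ\bigoplus_CU_C$, where $\pi(\F)=\Gc$, $C$ runs over the twin classes of $\F$, and $U_C$ is any isometry of $\ell_2(C)$.
\item[\rm (4)] If $\K=\R$, then $\F^\natural$ is reduced, $H_\F$ extends to an isometry $X_{\F^\natural}\to X_\F$, and the isometries $X_\F\to X_\Gc$ are the extensions of the operators
\[ H_\Gc\, T_\pi\, w\, H_\F^{-1},\qquad\text{where }\ \pi(\F^\natural)=\Gc^\natural\ \text{ and }\ w\in W_{\F^\natural}.\]
\end{enumerate}
\end{theorem}

The group appearing in (4) can be written down explicitly.

\begin{theorem}\label{types}
Let $\F$ be reduced. Then $W_\F$ is the full direct product, over the blocks $B$, of groups $W_B$ acting on $c_{00}(B)$. Each block is of one of the following types, and all four occur.
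\begin{itemize}
\item[$(\mathsf B)$] $\vert B\vert\geqslant3$, any two points of $B$ are rivals, and $W_B$ consists of all signed permutations of $(e_i)_{i\in B}$.
\item[$(\mathsf C)$] $B$ is a twin class, and $W_B$ consists of all signed permutations of $(e_i)_{i\in B}$.
\item[$(\mathsf D)$] $B$ is partitioned into at least two pairs $\{a,b\}$, and its special subsets are the unions of two of these pairs. The group $W_B$ consists of the signed permutations of the vectors $\frac12(e_a+e_b)$, $\frac12(e_a-e_b)$, with an even number of minus signs if $B$ is finite.
\item[$(\mathsf E)$] $B$ is a Fano plane, its special subsets are the complements of the seven lines, and $W_B$ is the Weyl group of $E_7$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{classif}
Let $1\leqslant p,q<\infty$, and assume that $X_{\F,p}$ is not isometric to any space $c_0(\Lambda)$. The following are equivalent:
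\begin{enumerate}
\item[\rm (a)] $X_{\F,p}$ and $X_{\Gc,q}$ are isometric;
\item[\rm (b)] their duals are isometric;
\item[\rm (c)] $p=q$ and $\F\simeq\Gc$, the last condition being replaced by $\F^\natural\simeq\Gc^\natural$ when $p=1$ and $\K=\R$.
\end{enumerate}
\end{corollary}

\begin{example}\label{fano}
Let the maximal sets of $\F$ be the seven lines of the Fano plane. The real space $X_\F$ has $2\,903\,040$ isometries, of which only $2^7\cdot168=21\,504$ are signed permutations (see Section \ref{examples}). For $p>1$ or $\K=\mathbb C$, all isometries of $X_{\F,p}$ are signed permutations.
\end{example}

The main new results are Theorem \ref{main} (4) and Theorem \ref{types}, followed by the real case of Theorem \ref{main} (3). Part (2) is due to Fakhoury \cite{F} when $\Gamma=\N$; we include it because it takes only a few more lines. The complex case of (3) is accessible through the Kalton--Wood theory \cite{KW}, as in \cite[Section 4]{F}. Weak$^*$ continuity of the isometries of a dual space is known when the predual has a shrinking $1$-unconditional basis (see the introduction of \cite{M}). This does not cover $p=1$ with $\F$ non-compact, and we prove (1) for all $1$-unconditional bases.

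\smallskip
For $p>1$ we use extreme points, following \cite{BFT} and \cite{F}. For $p=1$ and $\K=\R$, we show that $R_\F$ is an isometric invariant of $X_\F$ and is a root system. The use of reflection groups for real sequence spaces goes back at least to Gordon and Loewy \cite{GL} and to Skorik and Zaidenberg \cite{SZ}; see also \cite{R} for Hilbertian components. In particular, \cite{SZ} contains a general structure theorem in terms of Hilbert and Coxeter subspaces, and points out that groups of type $D$ give reflections involving four coordinates. What we add is the determination of the groups that occur for combinatorial spaces, their description in terms of $\F$, and the reduction of all remaining isometries to permutations.

\smallskip
Section \ref{sec2} proves two abstract results and deduces part (1) of Theorem \ref{main} and the case $p>1$. Section \ref{sec3} treats $p=1$ and proves Corollary \ref{classif}. Section \ref{sec4} characterizes the real spaces $X_\F$ whose isometries are all signed permutations, and returns to spreading and Schreier families.

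\section{Arbitrary families and $p>1$}\label{sec2}

\subsection{Two abstract results}
By a \emph{sequence space} on $\Gamma$ we mean the completion of $c_{00}(\Gamma)$ under a norm for which $(e_i)$ is normalized and $1$-unconditional. Vectors and functionals are viewed as functions on $\Gamma$, and $P_A$ denotes multiplication by $\one_A$, on the space as well as on its dual. The first result contains part (1) of Theorem \ref{main}.

\begin{theorem}\label{dual}
If $X$ and $Y$ are sequence spaces, every isometry $J:Y^*\to X^*$ is the adjoint of an isometry $X\to Y$.
\end{theorem}

As in \cite{F}, given a sequence space $\E$ on $\Gamma$, let $X_{\F,\E}$ be the sequence space with norm $\sup_{F\in\F}\Vert P_Fx\Vert_\E$. For $A\in\overline\F$, and in particular for a twin class, $P_AX_{\F,\E}=P_A\E$ isometrically.

\begin{theorem}\label{abstract}
Let $\E$ and $\E'$ be sequence spaces on $\Gamma$ and $\Delta$ with strictly convex duals, and let $T:X_{\F,\E}\to X_{\Gc,\E'}$ be an isometry. There are a bijection $A\mapsto A'$ from $\M_\F$ onto $\M_\Gc$ and a bijection $C\mapsto C'$ between the twin classes of $\F$ and $\Gc$ such that
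\[ C\subset A\iff C'\subset A'\qquad\text{and}\qquad T(P_C\E)=P_{C'}\E'.\]
In particular, if $\F$ has no twin pair, then $T$ is a compatible signed permutation.
\end{theorem}

\begin{remark}
By Theorem \ref{dual}, the weak$^*$ continuity assumed in \cite[Theorem 2.1]{F} is automatic. Theorem \ref{abstract} does not need the hypothesis on two-dimensional subspaces made there. Strict convexity cannot be dropped, by Example \ref{fano}.
\end{remark}

\subsection{Symmetric projections}
Call a projection $P$ on a Banach space \emph{symmetric} if $I-2P$ is an isometry. Then $\Vert P\Vert\leqslant1$. The projections $P_A$ are symmetric.

\begin{lemma}\label{sym}
Let $P$ and $Q$ be symmetric projections on a Banach space $Z$.
\begin{enumerate}
\item[\rm (a)] If $P$ and $Q$ have the same range, then $P=Q$.
\item[\rm (b)] If $Qz=u^*(z)u$ with $\Vert u\Vert=u^*(u)=1$, then $\mu:=u^*(Pu)$ belongs to $[0,1]$, and
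\[ \Vert Pu\Vert^2\leqslant2\mu,\qquad\Vert u^*\circ P\Vert^2\leqslant2\mu.\]
\end{enumerate}
\end{lemma}

Part (a) is folklore; compare \cite[Section 2]{SZ}. The computation in (b) is the one behind Grover's search algorithm, see \cite{BHMT}.

\begin{proof}
(a) We have $PQ=Q$ and $QP=P$. Hence $(Q-P)^2=0$ and $(I-2P)(I-2Q)=I+2(Q-P)$. The powers $I+2n(Q-P)$ of this isometry are bounded, so $P=Q$.

(b) Put $x:=Pu$ and $y:=u-x$. The assertions about $\mu$ and $\Vert Pu\Vert$ are trivial if $x=0$ or $y=0$. Otherwise $x$ and $y$ are independent, and the isometry $G:=(2Q-I)(I-2P)$ satisfies
\[ Gx=(1-2\mu)x-2\mu y,\qquad Gy=2(1-\mu)x+(1-2\mu)y.\]
This $2\times2$ matrix has determinant $1$ and bounded powers. So its eigenvalues are $e^{\pm2i\theta}$ for some $\theta\in[0,\pi/2]$, and taking the trace gives $\mu=\sin^2\theta$.

Write $PG^nu=\alpha_nx$, so that $\vert\alpha_n\vert\,\Vert x\Vert\leqslant1$. We have $\alpha_0=1$, $\alpha_1=3-4\mu$ and, by Cayley--Hamilton, $\alpha_{n+1}=2\cos(2\theta)\alpha_n-\alpha_{n-1}$. If $\theta=0$ then $\alpha_n=2n+1$, which is impossible. Hence $\theta>0$ and $\alpha_n=\sin((2n+1)\theta)/\sin\theta$. Some odd multiple of $\theta$ lies in $[\pi/4,3\pi/4]$, so $\Vert x\Vert\leqslant\sqrt2\sin\theta$, as required.

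Finally $\Vert u^*\Vert=\Vert Q\Vert=1$, and the last inequality follows by applying the previous one to the projections $P^*$ and $Q^*$ on $Z^*$.
\end{proof}

Taking $P=P_{\{i\}}$, we get the following.

\begin{corollary}\label{support}
If $Z$ is a sequence space and $u,u^*$ are as in Lemma \ref{sym} {\rm (b)}, then $u$ and $u^*$ have the same support, and the numbers $u(i)u^*(i)$ are non-negative with sum $1$.
\end{corollary}

\subsection{Proof of Theorem \ref{dual}}
Let $\Gamma$ and $\Delta$ be the index sets of $X$ and $Y$, and fix $j\in\Delta$. Put $u:=Je_j^*\in X^*$ and $u^*:=(J^{-1})^*e_j\in X^{**}$. The projection $JP_{\{j\}}J^{-1}$ on $X^*$ is symmetric, and it is given by $z\mapsto u^*(z)u$. By Lemma \ref{sym}, the finitely additive function $\mu(A):=u^*(P_Au)$ takes values in $[0,1]$. In particular $\sum_i\mu(\{i\})\leqslant1$.

Given $\varepsilon>0$, choose a finite set $F$ whose complement $A$ satisfies $\sum_{i\in A}\mu(\{i\})\leqslant\varepsilon$. For every finite $G\subset A$, Lemma \ref{sym} gives $\Vert P_Gu\Vert^2\leqslant2\varepsilon$. Since $c_{00}(\Gamma)$ is dense in $X$, it follows that $\Vert P_Au\Vert\leqslant\sqrt{2\varepsilon}$, and hence $\mu(A)\leqslant\sqrt{2\varepsilon}$. By Lemma \ref{sym} again,
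\[ \Vert u^*-u^*\circ P_F\Vert^2=\Vert u^*\circ P_A\Vert^2\leqslant2\sqrt{2\varepsilon}.\]
As $u^*\circ P_F\in c_{00}(\Gamma)$, we conclude that $u^*\in X$.

Thus $(J^{-1})^*Y\subset X$, and by symmetry $J^*X\subset Y$. The restriction of $J^*$ to $X$ is therefore an isometry onto $Y$, and its adjoint is $J$.\qed

\subsection{Extreme points}
For $\Gamma=\N$, the next lemma is \cite[Lemma 2.8]{F} and \cite[Proposition 2.4]{Zoo}; see also \cite{BFT}. The proofs work on any set, and we recall them.

\begin{lemma}\label{ext}
Let $X=X_{\F,\E}$ and $N:=\{x^*\in X^*;\ \supp x^*\in\overline\F\}$.
\begin{enumerate}
\item[\rm (a)] If $\E^*$ is strictly convex, the extreme points of $B_{X^*}$ are the unit vectors in $N$.
\item[\rm (b)] If $\E=\ell_1(\Gamma)$, they are the functions $\omega$ with $\vert\omega\vert=\one_A$ for some $A\in\M_\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B_{X^*}\subset B_{\E^*}$, and the two dual norms agree on functions with support in $\overline\F$. The set $N\cap B_{X^*}$ is balanced and norming. It is weak$^*$ closed, because $x^*\notin N$ means that $x^*$ vanishes nowhere on some finite set outside $\F$. By Milman's theorem, it contains all extreme points of $B_{X^*}$. In case (a), every unit vector in $N$ is extreme in $B_{\E^*}$, hence in $B_{X^*}$.

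In case (b), an extreme point $\omega$ lies in $B_{\ell_\infty(A)}\subset B_{X^*}$ for some $A\in\M_\F$, so $\vert\omega\vert=\one_A$. Conversely, let $\vert\omega\vert=\one_A$ with $A\in\M_\F$, and let $\omega\pm y^*\in B_{X^*}$. Then $y^*=0$ on $A$. For $j\notin A$, there is a finite $F\subset A$ with $F\cup\{j\}\notin\F$. If $\vert\theta\vert=1$, the vector $\sum_{i\in F}\overline{\omega(i)}e_i+\theta e_j$ has norm at most $\vert F\vert$, and $\omega+y^*$ takes on it the value $\vert F\vert+\theta y^*(j)$. Hence $y^*(j)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{abstract}}
Write $X=X_{\F,\E}$ and $Y=X_{\Gc,\E'}$. The following observation extends \cite[Fact 2.11]{F}.

\begin{fact}\label{cone}
The maximal linear subspaces of the cone $N$ are the spaces $P_AX^*$, $A\in\M_\F$.
\end{fact}
\begin{proof}
Let $L\subset N$ be a linear subspace, and let $D$ be the union of the supports of its elements. Since $L$ is not a finite union of proper subspaces, each finite subset of $D$ lies in the support of a single element of $L$. So $D\in\overline\F$, and $L\subset P_AX^*$ for some $A\in\M_\F$. The spaces $P_AX^*$ lie in $N$, and none of them contains another.
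\end{proof}

By Lemma \ref{ext}, $N$ is the set of multiples of extreme points of $B_{X^*}$, and similarly for $Y$. So $J:=(T^{-1})^*$ induces a bijection $A\mapsto A'$ with $J(P_AX^*)=P_{A'}Y^*$. Lemma \ref{sym} (a) gives $JP_AJ^{-1}=P_{A'}$, and hence
\begin{equation}\label{conj} TP_AT^{-1}=P_{A'}\qquad\text{for all }A\in\M_\F.\end{equation}

Let $C$ be a twin class. A vector $x$ is supported on $C$ if and only if $P_Ax=x$ for the maximal sets $A\supset C$ and $P_Ax=0$ for the other ones. By (\ref{conj}), $T(P_CX)=P_{C'}Y$, where
\[ C':=\{j\in\Delta;\ \text{for all }A\in\M_\F,\ j\in A'\iff C\subset A\}.\]
This set is non-empty because $T$ is injective, so it is a twin class of $\Gc$. The map $C\mapsto C'$ is injective, and it is onto because the spaces $P_CX$ span a dense subspace of $X$.

If all classes $C$ are singletons, then so are the $C'$. In this case $T$ is a signed permutation whose underlying bijection maps each $A$ onto $A'$, so it is compatible.\qed

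\subsection{Proof of Theorem \ref{main} for $p>1$}
By Theorem \ref{abstract}, an isometry $T:X_{\F,p}\to X_{\Gc,p}$ maps each $\ell_p(C)$ onto $\ell_p(C')$. If $p\neq2$, these restrictions are signed permutations by the classical theorem of Banach and Lamperti (see \cite{FJ}), and hence so is $T$.

If $p=2$, then $\vert C\vert=\vert C'\vert$, so there is a bijection $\pi$ with $\pi(C)=C'$ for all $C$. It satisfies $\pi(A)=A'$ for all $A\in\M_\F$, so $\pi(\F)=\Gc$. The isometry $T_\pi^{-1}T$ maps each $\ell_2(C)$ onto itself, as required. Conversely, the formula
\[ \Vert x\Vert_{\F,2}^2=\sup_{A\in\M_\F}\ \sum_{C\subset A}\Vert P_Cx\Vert_{\ell_2}^2\]
shows that any family $(U_C)$ defines an isometry of $X_{\F,2}$.\qed

\section{Arbitrary families and $p=1$}\label{sec3}

In this section, $\Omega$ is the set of extreme points of $B_{X_\F^*}$, described in Lemma \ref{ext} (b). Recall that $\Vert x\Vert=\max_{\omega\in\Omega}\vert\omega(x)\vert$.

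\subsection{The complex case}
Let $\K=\mathbb C$, let $T:X_\F\to X_\Gc$ be an isometry, and put $J:=(T^{-1})^*$. Fix $i\in\Gamma$ and a maximal set $A\ni i$. Set $u:=Te_i$, $u^*:=Je_i^*$ and $v^*:=J\one_{A\setminus\{i\}}$.

For $\vert z\vert=1$, the functional $v^*+zu^*$ is an extreme point. So, for each $j$, the continuous function $z\mapsto\vert v^*(j)+zu^*(j)\vert$ is constant on the unit circle, equal to $0$ or $1$. This forces $v^*(j)u^*(j)=0$ and $\vert u^*(j)\vert\in\{0,1\}$. The same argument for $T^{-1}$ shows that $u(j)=(T^*e_j^*)(i)$ has modulus $0$ or $1$. By Corollary \ref{support}, $u$ is supported on one point. Hence $T$ is a signed permutation, which completes the proof of Theorem \ref{main} (2).

\subsection{Roots}
From here to the end of Section \ref{examples}, $\K=\R$. A non-zero vector $u\in X_\F$ is a \emph{root} if
\begin{itemize}
\item $\omega(u)\in\{0,\pm1\}$ for all $\omega\in\Omega$, and
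\item there is $u^*\in X_\F^*$ with $u^*(u)=1$ such that $s_u:x\mapsto x-2u^*(x)u$ is an isometry.
\end{itemize}
Roots have norm $1$, and $u^*$ is unique by Lemma \ref{sym} (a). The vectors $e_i$ are roots. The definition involves only the norm, so an isometry $T$ between combinatorial spaces maps roots to roots, with $(Tu)^*=u^*\circ T^{-1}$.

If $u$ is a root and $\omega\in\Omega$ satisfies $\omega(u)=1$, then $\omega-2u^*=\omega\circ s_u\in\Omega$. Thus $2u^*$ is a difference of two elements of $\Omega$, and
\begin{equation}\label{integer} 2u^*(v)\in\{0,\pm1,\pm2\}\qquad\text{for all roots }u,v.\end{equation}

\begin{lemma}\label{roots}
The set of roots of $X_\F$ is $R_\F$, and the functionals $u^*$ are those given in the introduction.
\end{lemma}
\begin{proof}
Let $u$ be a root, with support $S$. Changes of signs are isometries, so we may assume $u\geqslant0$. By Corollary \ref{support} and (\ref{integer}), $u^*$ also has support $S$, both $u(i)$ and $u^*(i)$ lie in $\{\frac12,1\}$ for $i\in S$, and $\sum_{i\in S}u(i)u^*(i)=1$. This sum must be
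\[ 1,\qquad \tfrac12+\tfrac12,\qquad\tfrac14+\tfrac14+\tfrac12\qquad\text{or}\qquad\tfrac14+\tfrac14+\tfrac14+\tfrac14.\]
We cannot have $u=\frac12e_a+e_b$, since $\one_A(u)$ would not be an integer for a maximal set $A\ni a$. So either $u=e_i$, or $(u,u^*)$ is one of the five pairs in (\ref{table}). It remains to see that such a pair defines a root exactly when $S$ obeys the corresponding list.

Assume that it defines a root, and let $A\in\M_\F$ meet $S$. Then $\one_A(u)>0$, so $\one_A(u)=1$ and $\one_A-2u^*\in\Omega$. The first condition says that $A\cap S$ is a side of a listed exchange or, in the fourth line only, is $ab$. That case is excluded, because $\one_A-2u^*$ would take the value $-2$ at $c$. In all other cases, $\vert\one_A-2u^*\vert$ is the indicator function of the set obtained from $A$ by the exchange, so this set is maximal.

Conversely, assume that $S$ obeys the list, and let $\omega\in\Omega$ have support $A$. If $A$ misses $S$, or if $A\cap S$ consists of two points at which $\omega$ has opposite signs, then $\omega(u)=0$ and $\omega\circ s_u=\omega$. Otherwise $\omega=\varepsilon\one_A$ on $S$ for a sign $\varepsilon$. Then $\omega(u)=\varepsilon$, and $\omega\circ s_u=\omega-2\varepsilon u^*$ is in $\Omega$ by the exchange property. So the involution $s_u$ is contractive, hence an isometry, and $u$ is a root.
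\end{proof}

In particular, every $w\in W_\F$ extends to an isometry of $X_\F$.

\subsection{Frames}
Two roots $u,v$ are \emph{orthogonal} if $u^*(v)=0$. This relation is symmetric by Lemma \ref{sym} (b). A \emph{frame} is a Hamel basis of $c_{00}(\Gamma)$ made of pairwise orthogonal roots; the canonical basis is one. By Lemma \ref{roots}, the roots span $c_{00}(\Gamma)$, so isometries between combinatorial spaces carry frames to frames. Conversely, every frame is the image of a canonical basis:

\begin{lemma}\label{frame}
Let $(u_j)_{j\in\Lambda}$ be a frame of $X_\F$, and let $\mathcal H$ be the family of finite subsets of the sets $\{j;\ \omega(u_j)\neq0\}$, $\omega\in\Omega$. Then $\mathcal H$ is combinatorial, and $e_j\mapsto u_j$ extends to an isometry $X_{\mathcal H}\to X_\F$.
\end{lemma}
\begin{proof}
The family $\mathcal H$ covers $\Lambda$ because $u_j\neq0$. Replacing $\omega\in\Omega$ by $\omega\circ s_{u_j}\in\Omega$ changes the sign of $\omega(u_j)$ and does not affect the other $\omega(u_k)$. Hence, for $a\in c_{00}(\Lambda)$,
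\[ \Bigl\Vert\sum_ja_ju_j\Bigr\Vert=\max_{\omega\in\Omega}\sum_j\vert a_j\vert\,\vert\omega(u_j)\vert=\Vert a\Vert_{\mathcal H,1}.\qedhere\]
\end{proof}

\subsection{The blocks}
We use the classification of root systems, for which we refer to \cite[Chapter VI]{B} in finite rank and to \cite[\S8]{LN} in infinite rank. Let $R$ be a spanning set of non-zero vectors in a non-zero real vector space, meeting each finite-dimensional subspace in a finite set. Assume that for each $u\in R$ we have $R\cap\R u=\{\pm u\}$, and there is a linear form $u^*$ with $u^*(u)=1$, $2u^*(R)\subset\mathbb Z$ and $s_u(R)=R$. Assume also that $R$ is \emph{irreducible}, that is, not the union of two non-empty mutually orthogonal subsets. Then a linear isomorphism identifies $R$ with one of $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, or with one of
\[\begin{array}{ll}
A_I=\{f_k-f_l\}\quad(\vert I\vert\geqslant3),&B_I=\{\pm f_k,\ \pm f_k\pm f_l\}\quad(\vert I\vert\geqslant3),\\[3pt]
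C_I=\{\pm f_k,\ \tfrac12(\pm f_k\pm f_l)\}\quad(\vert I\vert\geqslant1),\qquad&D_I=\{\pm f_k\pm f_l\}\quad(\vert I\vert\geqslant4).
\end{array}\]
Here $(f_k)_{k\in I}$ is an orthonormal family, $k\neq l$, and the $s_u$ become the orthogonal reflections. With these restrictions on $I$, the type of $R$ and the distinction between long and short roots are invariant under isomorphisms.

We also use three standard facts from the tables in \cite{B}. The Weyl group of $E_6$ does not contain minus the identity. In $E_8$, $F_4$ and $G_2$, all coefficients of the highest root are at least $2$. The Weyl group of $E_7$ is transitive on the roots, and the roots orthogonal to a given one form a system $D_6$.

\medskip
For a block $B$, let $R_B$ be the set of roots supported in $B$. It spans $c_{00}(B)$ and satisfies the above assumptions, by Lemma \ref{roots} and (\ref{integer}). Indeed, it is irreducible because a root $u$ fails to be orthogonal to $e_i$ exactly when $i\in\supp u$. Roots in different blocks are orthogonal, so the $R_B$ are the irreducible components of $R_\F$. A frame is a union of frames of the systems $R_B$.

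\begin{lemma}\label{list}
Each $R_B$ is of type $B_I$, $C_I$, $D_I$ or $E_7$.
\end{lemma}
\begin{proof}
The system $R_B$ has a frame, namely $(e_i)_{i\in B}$. This excludes $E_6$, since the product of the reflections in a finite frame is minus the identity. It also excludes $A_I$. Indeed, if $f_k-f_l$ belongs to a set of pairwise orthogonal roots of $A_I$, then the sum of the $k$-th and $l$-th coordinates vanishes on this set, but not on $f_k-f_m$ for $m\neq k,l$.

Suppose that $R_B$ is of type $E_8$, $F_4$ or $G_2$. Take $\omega\in\Omega$ which does not vanish on $c_{00}(B)$, and a system of simple roots on which $\omega\geqslant0$. Then $\omega$ equals $1$ on some simple root, hence is at least $2$ on the highest root. This contradicts the definition of a root of $X_\F$.
\end{proof}

The frames of $B_I$, $C_I$ and $D_I$ are easy to list. Each root involves one or two indices, and two roots having exactly one index in common are not orthogonal. Up to signs, a frame is therefore given by a partition of $I$ into singletons and pairs, with no singletons in type $D_I$. A singleton $\{k\}$ contributes $f_k$, and a pair $\{k,l\}$ contributes two roots proportional to $f_k+f_l$ and $f_k-f_l$.

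Call a frame of $X_\F$ \emph{normal} if, in each component of type $B_I$ or $C_I$, this partition consists of singletons. Equivalently, the frame uses only short roots in type $B_I$ and only long roots in type $C_I$, with no condition when $\vert I\vert=1$. Hence isometries carry normal frames to normal frames.

\begin{lemma}\label{normal}
The reducible pairs of $\F$ are pairwise disjoint, and $(H_\F e_i)_{i\in\Gamma}$ is a normal frame. The family $\F$ is reduced if and only if its canonical basis is a normal frame.
\end{lemma}
\begin{proof}
By Lemma \ref{roots}, the special sets are the supports of roots having at least two points. In $D_I$ and $E_7$ all roots have the same length, so $u^*(v)=v^*(u)$ for all roots $u,v$. Thus $u$ and $u^*$ have the same coordinates, and (\ref{table}) shows that such a block contains no special sets other than tetrads.

Let $B$ be a block of type $B_I$ or $C_I$. The partition of $I$ given by the frame $(e_i)_{i\in B}$ induces a partition of $B$ into \emph{cells} of size $1$ or $2$, and the support of $f_k$ is the cell corresponding to $k$. So the special subsets of $B$ are the cells of size $2$ and the unions of two distinct cells. We claim that the reducible pairs in $B$ are exactly the cells of size $2$.

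If $\vert B\vert\geqslant3$, a cell of size $2$ lies in a larger special set, whereas a union of two cells of size $1$ does not. If $B=\{a,b\}$, the type is $C_I$. When $B$ is a cell, $e_a+e_b$ is a root, so $B$ is a rival pair and is reducible. Otherwise $\frac12(e_a+e_b)$ is a root, so $B$ is a twin pair and is not reducible. (No pair is of both kinds, since twin pairs belong to $\F$ and rival pairs do not.) This proves the claim, and with it the first and last assertions.

If a cell $\{a,b\}$ corresponds to $\{k,l\}$, then $f_k$ and $f_l$ are roots with support $\{a,b\}$. By (\ref{table}), the only such roots are $\pm H_\F e_a$ and $\pm H_\F e_b$. So $(H_\F e_i)_{i\in B}$ is $(f_k)_{k\in I}$, up to order and signs. On blocks of the other types, $H_\F$ is the identity.
\end{proof}

Define $W_B$ from $R_B$ in the same way as $W_\F$ from $R_\F$. A reflection $s_u$ with $u\in R_B$ preserves $c_{00}(B)$ and fixes the vectors supported outside $B$. Since a finite subset of $c_{00}(\Gamma)$ involves only finitely many blocks, it follows that
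\begin{equation}\label{product} W_\F=\prod_BW_B.\end{equation}

In types $B_I$ and $C_I$, the finite products of reflections are the signed permutations of $(f_k)$ that move finitely many $f_k$. So $W_B$ is the group of all signed permutations of $(f_k)$. In type $D_I$, the products of reflections must in addition have an even number of minus signs. This condition persists in $W_B$ if $I$ is finite. It disappears if $I$ is infinite, since the parity can be corrected outside any finite set.

\begin{lemma}\label{trans}
The group $W_\F$ acts transitively on the normal frames, regarded as sets.
\end{lemma}
\begin{proof}
By (\ref{product}), we may work in one block $B$. Any change of signs of the vectors of a frame belongs to $W_B$, so it suffices to prove transitivity up to signs. In types $B_I$ and $C_I$ there is then nothing to prove. In type $D_I$, any two partitions of $I$ into pairs are conjugate under a permutation of $I$.

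In type $E_7$, we may assume that the two frames share a root $u$. Their remaining vectors are frames of the system $D_6$ orthogonal to $u$. The reflections of that system fix $u$, so the previous case applies.
\end{proof}

\subsection{Proof of Theorem \ref{main} (4)}
Apply Lemma \ref{frame} to the frame $(H_\F e_i)$. Let $\omega\in\Omega$ have support $A$, and let $\{a,b\}$ be a reducible pair. If $A$ misses the pair, $\omega$ vanishes at $H_\F e_a$ and $H_\F e_b$. If it is a rival pair meeting $A$, then $\omega$ vanishes at neither. If it is a twin pair contained in $A$, then $\omega$ vanishes at exactly one of them, according to the sign of $\omega(a)\omega(b)$; these signs can be chosen independently for different pairs. So the family $\mathcal H$ is $\F^\natural$, and $H_\F:X_{\F^\natural}\to X_\F$ is an isometry. By Lemma \ref{normal}, it maps the canonical basis to a normal frame. The canonical basis of $X_{\F^\natural}$ is therefore normal, so $\F^\natural$ is reduced.

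It follows that all operators listed in (4) are isometries. For the converse, replacing an isometry $T$ by $H_\Gc^{-1}TH_\F$, we may assume that $\F$ and $\Gc$ are reduced. Then $\{e_i\}_{i\in\Gamma}$ and $\{T^{-1}e_j\}_{j\in\Delta}$ are normal frames of $X_\F$. By Lemma \ref{trans}, there are $w\in W_\F$ and a bijection $\pi$ such that $w^{-1}e_i=T^{-1}e_{\pi(i)}$ for all $i$. Thus $T=T_\pi w$. Since $T_\pi$ is then an isometry, $\pi(\F)=\Gc$.\qed

\subsection{Proof of Theorem \ref{types}, and examples}\label{examples}
The product decomposition is (\ref{product}). Let $B$ be a block of the reduced family $\F$; we go through the cases of Lemma \ref{list}.

In types $B_I$ and $C_I$, the vectors $e_i$, $i\in B$, are the $f_k$ up to signs. For $a\neq b$ in $B$, the vector $e_a+e_b$ is a root in the first case, and $\frac12(e_a+e_b)$ is a root in the second. This gives $(\mathsf B)$ and $(\mathsf C)$.

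In type $D_I$, the frame $(e_i)_{i\in B}$ splits into pairs $\{e_a,e_b\}$, and up to signs the $f_k$ are the vectors $\frac12(e_a\pm e_b)$. This gives $(\mathsf D)$.

The system $E_7$ has a well-known model on the Fano plane (see \cite{CS}). Its $14+7\cdot16=126$ roots are the vectors $\pm e_i$ and $\frac12\sum_{i\in Q}\pm e_i$, where $Q$ is the complement of a line. By the proof of Lemma \ref{trans}, an isomorphism of $R_B$ with this model can be chosen to match the canonical bases. This gives $(\mathsf E)$.

It remains to realize the four types. The spaces $c_0(\Gamma)$ with $\vert\Gamma\vert\geqslant3$ and $\ell_1(\Gamma)$ give $(\mathsf B)$ and $(\mathsf C)$. Note that blocks of these two types contain no tetrad.

\begin{example}
Partition $\Gamma$ into at least two pairs, and take as maximal sets these pairs together with all sets meeting each pair in exactly one point. Any two points are separated by a maximal set, and any two points lie in a common one. So there are no twin or rival pairs, and the family is reduced. The union of any two pairs of the partition is a tetrad, so $\Gamma$ is a single block. Since $\vert\Gamma\vert\neq7$, its type is $(\mathsf D)$.
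\end{example}

\begin{example}
The family of Example \ref{fano} is reduced for the same reason. Let $Q$ be the complement of a line $L$. Any other line meets $L$ in one point and $Q$ in two points, and exchanging these with the other two points of $Q$ gives the third line through that point of $L$. So $Q$ is a tetrad, and the plane is a single block. Its cardinality is odd, so its type is $(\mathsf E)$. Every isometry preserves the roots, and every automorphism of $E_7$ lies in its Weyl group \cite{B}. The isometry group is therefore this Weyl group, of order $2\,903\,040$.
\end{example}

\subsection{Proof of Corollary \ref{classif}}
Here $\K$ is again $\R$ or $\mathbb C$. By Theorems \ref{dual} and \ref{main}, it is enough to show that (a) is impossible when $p\neq q$. By symmetry we may assume $q>1$. Since $X_{\Gc,q}\neq c_0(\Delta)$, some $A\in\M_\Gc$ has at least two points.

If $p>1$, then (\ref{conj}) shows that $\ell_q(A)$ is isometric to some space $\ell_p(D)$. This is impossible, as one sees from the power types of the moduli of convexity and smoothness.

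If $p=1$, then Lemma \ref{ext} (a) and Fact \ref{cone} give a two-dimensional subspace of $X_\F^*$ consisting of multiples of extreme points. But a two-dimensional space of functions contains a function taking both the values $1$ and $2$, which contradicts Lemma \ref{ext} (b).\qed

\section{More about signed permutations}\label{sec4}

By Theorem \ref{main} (3), all isometries of $X_{\F,2}$ are signed permutations if and only if $\F$ has no twin pair. This is the criterion of Brech and Tcaciuc. Here is its counterpart for $p=1$.

\begin{proposition}\label{criterion}
Let $\K=\R$. All isometries of $X_\F$ are signed permutations if and only if
\begin{enumerate}
\item[\rm (a)] $\F$ has no triad and no tetrad, and
\item[\rm (b)] every permutation of $\Gamma$ preserving $\F^\natural$ preserves the set of reducible pairs of $\F$.
\end{enumerate}
\end{proposition}
\begin{proof}
If a root $u$ has at least three points in its support and $a$ is one of them, then $s_ue_a$ has at least two non-zero coordinates. So (a) is necessary, and we assume it from now on.

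All $R_B$ are then of type $B_I$ or $C_I$, and each reducible pair is a rival pair and a block. The isometry $H_\F$ preserves each $c_{00}(B)$, so $\F^\natural$ has the same blocks as $\F$, with the same types. By Theorems \ref{main} and \ref{types}, the isometries of $X_\F$ are the operators $H_\F VH_\F^{-1}$, where $V$ is a signed permutation compatible with $\F^\natural$. Such a $V$ permutes the blocks.

Now $H_\F$ acts by $h=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on reducible pairs, and is the identity on the other blocks. If $\sigma$ is a $2\times2$ signed permutation matrix, then so is $h\sigma h^{-1}$, but $h\sigma$ and $\sigma h^{-1}$ are not. Hence $H_\F VH_\F^{-1}$ is a signed permutation exactly when $V$ preserves the set of reducible pairs.
\end{proof}

\begin{remark}
Condition (b) does not follow from (a). The family with maximal sets $\{1,2,3\}$, $\{3,4\}$, $\{4,5\}$, $\{4,6\}$ satisfies (a), and its only reducible pair is $\{5,6\}$. The maximal sets of $\F^\natural$ are $\{1,2,3\}$, $\{3,4\}$, $\{4,5,6\}$, and they are permuted by $i\mapsto7-i$.
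\end{remark}

We end by showing how the earlier rigidity theorems for real spaces fit into the classification.

\begin{corollary}\label{rivals}
Assume that neither $\F$ nor $\Gc$ has a twin pair, a triad or a tetrad. Then, for all $1\leqslant p<\infty$ and both scalar fields, every isometry $X_{\F,p}\to X_{\Gc,p}$ is a compatible signed permutation. The assumption holds for a family in each of the following cases:
\begin{enumerate}
\item[\rm (a)] every singleton is in the closure of the set of maximal sets in $\{0,1\}^\Gamma$;
\item[\rm (b)] $\Gamma=\N$, and the family is compact and spreading, that is, stable under replacing elements by larger ones.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{main}, only the real case with $p=1$ needs an argument. All roots of both spaces have integer coordinates. Let $T$ be an isometry, and suppose that $Te_i$ is supported on a rival pair $\{a,b\}$. Then $(T^{-1}e_a)(i)=(Te_i)^*(e_a)=\pm\frac12$, a contradiction. So each $Te_i$ is supported on one point.

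In case (a), each point of a finite set $S$ is the trace on $S$ of a maximal set. Among the lists in (\ref{table}), only that of a rival pair allows this.

In case (b), note first that a triad of the first kind contains a twin pair. So it suffices to rule out a special set $S$ whose non-empty traces all have two points. A compact family has no infinite increasing chain. Among the maximal sets $A$ meeting $S$, we may therefore choose one for which $A\setminus S$ is maximal under inclusion. Take $a\in A\cap S$ and $n>\max(A\cup S)$. The set $(A\setminus\{a\})\cup\{n\}$ belongs to the family and still meets $S$. Any maximal set containing it contradicts the choice of $A$.
\end{proof}

Case (a) gives the theorem of Brech and Pi\~na \cite{BP} without its compactness assumption, and case (b) gives that of \cite{BFT}. By Theorem \ref{main} (1), both conclusions pass to the duals.

A generalized Schreier family $\mathcal S_\alpha$, $1\leqslant\alpha<\omega_1$, is compact and spreading, and the identity is the only permutation preserving it \cite[Section 3.2]{F}. Hence all isometries of $X_{\mathcal S_\alpha,p}$ and of $X_{\mathcal S_\alpha,p}^*$ are diagonal, for every $1\leqslant p<\infty$ and both fields. This includes the real dual case with $p=2$, which was not settled in \cite{F}.

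\end{document}
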